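\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\al{\alpha}
\def\de{\delta}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\Ra{R^{\al(\cdot)}}
\def\Rb{R^{\beta(\cdot)}}
\def\D{\mathcal D}
\def\ind{\mathbf 1}
\def\d{\,\mathrm{d}}

\begin{document}

\title{\bf Fractional integration operators of measurable order:
Best constant, compactness criterion and entropy numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Riemann--Liouville operator $\Ra:L_p[0,1]\to L_q[0,1]$ whose order
$\al(\cdot)$ is an arbitrary positive measurable function. Lifshits and Linde
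proved that for $p=q>1$ its norm has a bound independent of $\al(\cdot)$. We show
that the best bound is $p/(p-1)$ if $1<p\le2+\sqrt3$, and that it is within a
factor $1.13$ of this number for all $p>1$.

We then give a necessary and sufficient condition for compactness, for all $p>1$
and all $q$. Apart from some critical values of the parameters, we also determine
the decay of the entropy numbers for every measurable order. For orders of bounded
variation the answer is a Weyl--type formula. Finally, we answer a question of
Lifshits and Linde in the negative: increasing the order may increase the entropy
numbers by an unbounded factor.
\end{abstract}

\noindent\textbf{2020 AMS Mathematics Subject Classification:}
Primary: 26A33. Secondary: 47B06, 47B07.

\noindent\textbf{Key words and phrases:} Riemann--Liouville operator, variable
order, best constant, compactness, entropy numbers.

\section{Introduction}

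Integrals of variable order go back to Samko and Ross \cite{SR}, and they occur in
the theory of multifractional random processes. For a measurable, a.e.\ positive
function $\al$ on $[0,1]$ put
\[
 (\Ra f)(t):=\frac1{\Gamma(\al(t))}\int_0^t(t-s)^{\al(t)-1}f(s)\d s,
 \qquad 0\le t\le1 .
\]
We regard $\Ra$ as an operator between the real spaces $L_p=L_p[0,1]$ and
$L_q=L_q[0,1]$, and write
\[
 p':=\frac p{p-1},\qquad \de:=\frac1p-\frac1q,\qquad \al_0:=\essinf\al,\qquad
 K_0:=\min_{x>0}\Gamma(x)=0.8856\ldots
\]

Lifshits and Linde \cite[Theorem 1.1]{LL} proved that
$c_p:=\sup_{\al(\cdot)}\|\Ra:L_p\to L_p\|$ is finite for $p>1$. Our first result
is a sharp form of their theorem.

\begin{thm}\label{tA}
If $1<p\le2+\sqrt3$, then $c_p=p'$. For every $1<p<\infty$ we have
$p'\le c_p\le p'/K_0$, and $c_p\to1/K_0$ as $p\to\infty$.
\end{thm}

The central topic of \cite{LL} is compactness. The operator is compact if
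$\al_0>\de_+$. For $p=q$ and $\al_0=0$, Theorems 5.3 and 5.8 of \cite{LL} treat
orders which degenerate only at an end point of $[0,1]$. They give one condition
for compactness and another for non--compactness, with a gap between the two. We
give a criterion which needs no assumption on $\al(\cdot)$. For an interval
$I\subseteq[0,1]$ let
\[
 u_I(t):=|I|^{\al(t)-1/p}\,\ind_I(t),\qquad d(I):=\|u_I\|_q .
\]

\begin{thm}\label{tB}
Let $1<p\le\infty$ and $1\le q\le\infty$.
\begin{enumerate}
\item If $q<p$, then $\Ra$ is always compact.
\item If $p\le q<\infty$, then $\Ra$ is compact if and only if
 $\lim_{h\to0}\sup_{|I|\le h}d(I)=0$.
\item If $q=\infty$, then $\Ra$ is compact if and only if $\al>1/p$ a.e.\ and
\begin{equation}\label{cinf}
 \lim_{h\to0}\ \esssup_{0<t<1}\
 \frac{\min\{t,h\}^{\al(t)-1/p}}{\Gamma(\al(t))\,(\al(t)-1/p)^{1/p'}}=0 .
\end{equation}
\end{enumerate}
\end{thm}

The numbers $d(I)$ also govern the degree of compactness. Recall that the entropy
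number $e_n(T)$ is the infimum of all $\eps$ such that the image of the unit ball
under $T$ is covered by $2^{n-1}$ balls of radius $\eps$. In \cite{LL} the order
of $e_n(\Ra)$ was found for two explicit families of increasing functions.

Let $\D$ be the set of dyadic intervals $[j2^{-k},(j+1)2^{-k})\subseteq[0,1)$.
Since $d(I)\le|I|^{\al_0-\de}$, for $\al_0>\de$ the family $(d(I))_{I\in\D}$ has a
non--increasing rearrangement $(d_n^*)$. We call a positive sequence $\vp$
\emph{admissible}, with exponents $\de_+<\eta<\sigma<\infty$, if $n^\eta\vp(n)$ is
non--increasing and $n^\sigma\vp(n)$ is non--decreasing. The signs $\lesssim$ and
$\approx$ denote one--sided and two--sided estimates up to constant factors.

\begin{thm}\label{tC}
Let $1\le p,q\le\infty$ and let $\al(\cdot)$ be measurable with $\al_0>\de_+$.
Suppose that $\al_0>1/p$, or that $\al_0<1/p$ and $p>1$. Then, for every
admissible $\vp$,
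\[
 e_n(\Ra)\lesssim\vp(n)\quad\Longleftrightarrow\quad
 n^{-\de}d_n^*\lesssim\vp(n).
\]
The same equivalence holds with $\approx$ in place of $\lesssim$.
\end{thm}

The value $\al_0=1/p$ cannot be included, see Example 4 below. For more regular
orders there is no such exception, and the answer is an integral. Put
\[
 W(\eps):=\int_0^1\eps^{-1/(\al(t)-\de)}\d t,\qquad
 \eps_n:=\inf\{\eps>0:W(\eps)\le n\}.
\]

\begin{thm}\label{tD}
We have $e_n(\Ra)\approx n^{-\de}\eps_n$ in each of the following cases.
\begin{enumerate}
\item $1\le p,q\le\infty$, $\al_0>\de_+$, and $\al(\cdot)$ has bounded variation
 or satisfies $|\al(t)-\al(s)|\lesssim1/\ln(2/|t-s|)$.
\item $1<p=q\le\infty$, and $\al(\cdot)$ is non--decreasing and bounded by $b$.
 Here $\al_0=0$ is allowed, and the constants depend only on $p$ and $b$.
\end{enumerate}
\end{thm}

The first open question in \cite{LL} asks whether $\al(\cdot)\le\beta(\cdot)$ and
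$\al_0>\de_+$ imply $e_n(\Rb)\le c\,e_n(\Ra)$ with $c=c(p,q)$. This fails even if
$c$ may depend on both functions.

\begin{thm}\label{tE}
For all $1<p\le\infty$ and $1\le q\le\infty$ there are measurable functions
$1<\al(\cdot)\le\beta(\cdot)\le2$ such that
$\limsup_{n\to\infty}e_n(\Rb)/e_n(\Ra)=\infty$.
\end{thm}

Since $d_n^*$ is monotone in the order, the relation
$e_n(\Ra)\approx n^{-\de}d_n^*$ is therefore false in general. This is why
Theorem \ref{tC} is stated in terms of admissible sequences.

The closest later work concerns Hilbert spaces. Karol \cite{K1,K2} and Karol and
Nazarov \cite{KN} proved Weyl asymptotics for the singular values of
pseudodifferential and integral operators of variable order, and the integral $W$
(with $\de=0$) appears in \cite{KN}. They obtain the exact asymptotic constant,
which we do not. On the other hand, they need $p=q=2$ and regularity assumptions.
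In \cite{KN} the order exceeds $1/2$, is H\"older continuous, and has a smooth main
term and regularly varying level sets near its minimum. For boundedness of related
potentials in variable Lebesgue spaces see \cite{GO}.

Several of our tools are borrowed. Describing the size of an operator by a sequence
indexed by dyadic cubes is the approach of Rochberg and Semmes \cite{RS}. Counting
disjoint cubes is familiar from eigenvalue estimates for Schr\"odinger operators
\cite{F,KS}. The maximal function and the volume estimate for triangular matrices
are used in \cite{LL}.

Section \ref{s2} expands $\Ra$ into operators of rank one. Theorems \ref{tA} and
\ref{tB} are proved in Sections \ref{s3} and \ref{s4}, and Theorems \ref{tC} and
\ref{tD} in Section \ref{s5}. Section \ref{s6} completes two examples from
\cite{LL} and contains the counterexamples.

\section{Basic properties of $\Ra$}\label{s2}

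We use the following facts about constant orders $a>0$. If $p<\infty$, then
$R^af\to f$ in $L_p$ as $a\to0$. If $1<p<q<\infty$, then $R^\de:L_p\to L_q$ is
bounded. For both see \cite{SKM}. Moreover,
\begin{equation}\label{known}
 R^{\al(\cdot)+a}=\Ra R^a,\qquad
 e_n(R^a:L_p\to L_q)\approx n^{-a}\quad\text{if }a>\de_+,
\end{equation}
see \cite{SR} and \cite[Propositions 2.2 and 6.1]{LL}.

Functions on $[0,1]$ are extended by zero. Let
\[
 Mf(t):=\sup_{x>0}\frac1x\int_{t-x}^t|f(s)|\d s,\qquad M_If:=\inf_{t\in I}Mf(t).
\]
For $I=[l,l+h)$ we need three enlargements,
\[
 \hat I:=[l-h,l+h),\qquad \tilde I:=[l-3h,l+h),\qquad I^*:=[l-4h,l+2h).
\]
If $I\in\D$, $h\le1/2$, and the parent of $I$ has left end point $l'$, put
$V_I:=[l'-2h,l-h)\subseteq\tilde I$. Let $V_{[0,1)}:=\emptyset$. For fixed
$t\in[0,1)$ the sets $V_I$ with $I\ni t$ form a partition of $[-1,t)$. Hence
$\Ra f=\sum_{I\in\D}T_If$ a.e., where
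\[
 T_If(t):=\frac{\ind_I(t)}{\Gamma(\al(t))}\int_{V_I}(t-s)^{\al(t)-1}f(s)\d s .
\]
For $S\subseteq\D$ we write $T_S:=\sum_{I\in S}T_I$. Finally, let
$w_I(t):=\ind_I(t)(8|I|)^{\al(t)}/\Gamma(\al(t))$. The function
$8^a/(\Gamma(a)(1-2^{-a}))$ is bounded on $(0,\infty)$. Thus, with an absolute
constant $C$,
\begin{equation}\label{sumw}
 \sum_{I\in\D,\ |I|\le x}w_I(t)\le C\,x^{\al(t)},\qquad x>0 .
\end{equation}

\begin{prop}\label{pexp}
We have $T_I=\sum_{m\ge0}(2/3)^mT_{I,m}$, where $T_{I,m}f=\lambda_{I,m}(f)\,g_{I,m}$
with linear functionals $\lambda_{I,m}$, and
\[
 |\lambda_{I,m}(f)|\le|I|^{-1/p'}\int_{V_I}|f|\le4|I|^{1/p}M_If,\qquad
 |g_{I,m}|\le|I|^{-1/p}w_I\le Cu_I .
\]
In particular, $T_I$ is compact for all $p,q$, and $|T_If|\le12\,w_IM_If$.
\end{prop}

\begin{proof}
Let $z:=l-3h$. For $t\in I$ and $s\in V_I$ we have $3h\le t-z\le4h$ and
$0\le s-z\le2h$. The binomial series for $((t-z)-(s-z))^{\al(t)-1}$ gives the
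expansion with
\begin{align*}
 \lambda_{I,m}(f)&:=h^{-1/p'}\int_{V_I}\Big(\frac{s-z}{2h}\Big)^mf(s)\d s,\\
 g_{I,m}(t)&:=\frac{\ind_I(t)\,h^{1/p'}}{\Gamma(\al(t))}\binom{\al(t)-1}m
 (t-z)^{\al(t)-1}\Big(\frac{-3h}{t-z}\Big)^m .
\end{align*}
The estimates follow from $V_I\subseteq[t-4h,t]$, from
$(t-z)^{a-1}\le4^ah^{a-1}$ and from $|\binom{a-1}m|\le2^a$. The last inequality is
clear for $0<a<1$. For $a\ge1$ it is Cauchy's estimate on the unit disc.
\end{proof}

We also need the dyadic Carleson lemma.

\begin{prop}\label{pcar}
Let $1<p<\infty$. Suppose that $c_I\ge0$ for $I\in\D$, and that
$\sum_{J\subseteq I}c_J\le\Lambda|I|$ whenever $c_I>0$. Then
$\sum_Ic_I(M_If)^p\le\Lambda\|Mf\|_p^p\le C_p\,\Lambda\|f\|_p^p$.
\end{prop}

\begin{proof}
The maximal intervals with $c_I>0$ and $M_If>y$ are disjoint and lie in
$\{Mf>y\}$. So $\sum_{M_If>y}c_I\le\Lambda|\{t\in[0,1]:Mf(t)>y\}|$. Integrate
against $py^{p-1}\d y$ and use the maximal inequality.
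\end{proof}

\section{Boundedness properties of $\Ra$}\label{s3}

\begin{proof}[Proof of Theorem \ref{tA}]
\emph{Upper bounds.} We may assume $f\ge0$. The lemma of F.~Riesz \cite{R} states
that $y|\{Mf>y\}|\le\int_{\{Mf>y\}}f$, the level sets being taken in $\mathbb R$.
Integration gives $\int_{\mathbb R}(Mf)^p\le p'\int_0^1f(Mf)^{p-1}$. Let $X$ be
the norm of $Mf$ in $L_p[0,1]$. Since $Mf(t)\ge\|f\|_1/t$ for $t>1$, the
inequalities of H\"older and Young yield
\[
 X^p+\frac{\|f\|_1^p}{p-1}\le p'\|f\|_pX^{p-1}
 \le\frac{(p'\|f\|_p)^p}p+\frac{X^p}{p'} .
\]
Thus the maximal inequality holds with a remainder term:
\begin{equation}\label{rem}
 X^p+p'\|f\|_1^p\le(p'\|f\|_p)^p .
\end{equation}

Fix $t\in(0,1]$ with $0<A:=Mf(t)<\infty$ and let $\mu:=\int_0^tf\le A$. Then
$\int_{t-x}^tf\le\min\{Ax,\mu\}$ for all $x>0$. For $a<1$ the kernel $x^{a-1}$ is
decreasing, and we get a precise form of Hedberg's inequality \cite{H}:
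\begin{equation}\label{hed}
 R^af(t)\le\frac A{\Gamma(a)}\int_0^{\mu/A}x^{a-1}\d x
 =\frac{A^{1-a}\mu^a}{\Gamma(1+a)} .
\end{equation}
For $a\ge1$ we have $R^af(t)\le\mu/K_0$. In both cases $R^af(t)\le A/K_0$, so
$c_p\le p'/K_0$.

Now let $p\le2+\sqrt3$. We claim that
\begin{equation}\label{claim}
 (R^af(t))^p\le A^p+\mu^p\qquad\text{for all }a>0 .
\end{equation}
For $a\ge1$ this follows from $K_0^{-p}\le2$. For $a<1$ put
$H(a):=-a\ln a-(1-a)\ln(1-a)$. The weighted inequality of arithmetic and geometric
means gives $A^p+\mu^p\ge e^{H(a)}(A^{1-a}\mu^a)^p$. By \eqref{hed} it suffices to
show that $G(a):=H(a)+p\ln\Gamma(1+a)\ge0$. We have $G(0)=G(1)=0$ and
\[
 G''(a)=-\frac1{a(1-a)}+\sum_{k\ge1}\frac p{(k+a)^2}
 \le-\frac1{a(1-a)}+\frac p{a+1/2}\le0 .
\]
The last step means $pa^2-(p-1)a+1/2\ge0$, which holds because $(p-1)^2\le2p$.
This proves \eqref{claim}. Hence $\|\Ra f\|_p^p\le X^p+\|f\|_1^p$, and \eqref{rem}
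gives $c_p\le p'$.

\emph{Lower bounds.} We imitate the usual extremal martingale for Doob's
inequality. Fix $\theta\in(0,1)$, an integer $k$ and $\eps>0$. Put
$\lambda:=\theta^{-1/p}$ and $\kappa:=(1-\theta\lambda)/(1-\theta)$. Start with
$A_0:=[0,1]$ and $f_0:=1$. Suppose that $f_j=\lambda^j$ on a finite union $A_j$ of
intervals with $|A_j|=\theta^j$. Choose $a_j>0$ with
$\|R^{a_j}f_j-f_j\|_p<\eps$. Cut $A_j$ into short intervals and let $A_{j+1}$ be
the union of their left parts of relative length $\theta$. Define
\[
 f_{j+1}:=\lambda^{j+1}\ \text{on }A_{j+1},\qquad
 f_{j+1}:=\kappa\lambda^j\ \text{on }B_j:=A_j\setminus A_{j+1},\qquad
 f_{j+1}:=f_j\ \text{elsewhere}.
\]
The difference $f_{j+1}-f_j$ is bounded and has mean zero on each short interval,
so it tends weakly to zero with the mesh. The operators $R^{a_i}$ are compact.
Hence we can achieve $\|R^{a_i}(f_{j+1}-f_j)\|_p<\eps$ for all $i\le j$.

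Let $\al:=a_j$ on $B_j$ for $j<k$, and $\al:=1$ on $A_k$. Then
$\|\Ra f_k-\lambda^j\|_{L_p(B_j)}\le(k+1)\eps$. Moreover,
$\lambda^{jp}|B_j|=1-\theta$ and $\|f_k\|_p^p=k(1-\theta)\kappa^p+1$. Letting
$\eps\to0$ we obtain
\[
 c_p^p\ge\frac{k(1-\theta)}{k(1-\theta)\kappa^p+1} .
\]
Let $k\to\infty$ and then $\theta\to1$. Since
$\kappa=(1-\theta^{1/p'})/(1-\theta)\to1/p'$, we get $c_p\ge p'$.

Finally, choose $a$ with $\Gamma(1+a)=K_0$. Then
$c_p\ge\|R^a1\|_p=(1+ap)^{-1/p}/K_0$, which gives the limit as $p\to\infty$.
\end{proof}

\begin{remark}
On $L_p[0,r]$ with $r\le1/2$ the best constant is $p'$ for all $1<p<\infty$.
Indeed, now $\mu\le A/2$. By convexity
$\ln\Gamma(1+a)\ge a\Gamma'(1)\ge-a\ln2$, so the bounds above give $R^af\le Mf$
for all $a>0$. The proof of the lower bound works on any interval.
\end{remark}

\section{Compactness properties of $\Ra$}\label{s4}

\begin{proof}[Proof of Theorem \ref{tB}]
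Let $U_k:=\sum_{|I|\le2^{-k}}T_I$. By Proposition \ref{pexp} the operator
$\Ra-U_k$ is compact. Hence $\Ra$ is compact whenever $\|U_k\|\to0$.

(1) By \eqref{sumw} we have $|U_kf|\le C2^{-k\al(\cdot)}Mf$. With $1/r:=1/q-1/p$,
H\"older's inequality and dominated convergence give
$\|U_k\|\lesssim\|2^{-k\al(\cdot)}\|_r\to0$.

(2) \emph{Sufficiency.} First let $p=q$. Since $\sum_Iw_I\le C$, H\"older's
inequality gives
\[
 \|U_kf\|_p^p\lesssim\sum_{|I|\le2^{-k}}c_I(M_If)^p,\qquad c_I:=\int_Iw_I .
\]
By \eqref{sumw},
$\sum_{J\subseteq I}c_J\le C\int_I|I|^{\al(t)}\d t\le C\,d(I)\,|I|$. So
Proposition \ref{pcar} shows that
$\|U_k\|^p\lesssim\sup_{|I|\le2^{-k}}d(I)\to0$.

Now let $p<q$. Then $\al>\de$ a.e., because $d(I)$ does not tend to zero when $I$
shrinks to a density point of $\{\al\le\de\}$. The numbers $d(I)$ do not change if
$(\al,p,q)$ is replaced by $(\al-\de,q,q)$. Thus $R^{\al(\cdot)-\de}$ is compact
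in $L_q$, and $\Ra=R^{\al(\cdot)-\de}R^\de$ is compact from $L_p$ to $L_q$.

\emph{Necessity.} Let $I=[l,l+h)$ and $f_I:=h^{-1/p}\ind_I$. These functions tend
weakly to zero as $h\to0$, so $\|\Ra f_I\|_q\to0$ uniformly in $l$. On $I$ we have
$\Ra f_I(t)=h^{-1/p}(t-l)^{\al(t)}/\Gamma(\al(t)+1)$. Fix $\theta\in(0,1)$ and put
$I_\theta:=[l+\theta h,l+h)$. Distinguishing the cases $\al(t)\le2$ and
$\al(t)>2$, we find
\[
 u_I\le2\theta^{-2}\Ra f_I+h\quad\text{on }I_\theta .
\]
Hence $\|u_I\ind_{I_\theta}\|_q\to0$ uniformly. By the density theorem this forces
$\al>\de$ a.e. Then $u_I\le h^{-1/q}$, and therefore
$d(I)\le\theta^{1/q}+\|u_I\ind_{I_\theta}\|_q$. As $\theta$ is arbitrary, the
condition follows.

(3) The norm of an integral operator from $L_p$ to $L_\infty$ is the essential
supremum over $t$ of the $L_{p'}$--norm of its kernel in $s$. Up to a constant
factor, the fraction in \eqref{cinf} is the $L_{p'}$--norm of the kernel of $\Ra$
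restricted to $t-h<s<t$. The kernel of $U_k$ vanishes for $t-s>2^{2-k}$. So
\eqref{cinf} implies $\|U_k\|\to0$.

Conversely, let $\Ra$ be compact. Its kernel lies in $L_{p'}$ for a.e.\ $t$, so
$\al>1/p$ a.e. If \eqref{cinf} fails, there are $f_j$ with $\|f_j\|_p=1$,
supported on intervals whose lengths tend to zero, such that
$\inf_j\|\Ra f_j\|_\infty>0$. But $\Ra f_j\to0$ a.e., because $p'<\infty$. Thus no
subsequence of $(\Ra f_j)$ converges in $L_\infty$, a contradiction.
\end{proof}

\begin{cor}\label{cexp}
If $1<p<\infty$ and $e^{\lambda/\al(\cdot)}\in L_1$ for all $\lambda>0$, then
$\Ra$ is compact in $L_p$.
\end{cor}

\begin{proof}
For $0<h\le1$ and $a>0$ we have $h^{pa}\le h^a\le e^{-\lambda}+he^{\lambda/a}$.
Hence $d(I)^p\le e^{-\lambda}+\int_Ie^{\lambda/\al(t)}\d t$.
\end{proof}

\begin{remark}
For $p<\infty$ this corollary contains the sufficient conditions of
\cite[Theorems 5.3 and 5.8]{LL}. For a case which those theorems do not settle,
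let $\al=a_j$ on $[2^{-j},2^{-j}+\ell_j)$, where $0<\ell_j\le2^{-j-1}$, and
$\al=1$ elsewhere. Then $\Ra$ is compact in $L_p$ if and only if
$\ell_j^{a_j}\to0$. Note also that, by \eqref{cinf}, an order which tends to zero
at $t=1$ never gives a compact operator in $L_\infty$. So the sufficiency part of
\cite[Theorem 5.8]{LL} needs $p<\infty$.
\end{remark}

\section{General entropy bounds for $\Ra$}\label{s5}

In this section we allow the value $\al(t)=\infty$, with the convention that
$\Ra f(t)=u_I(t)=0$ at such points. We call $\al(\cdot)$ \emph{$b$--truncated} if
its values lie in $(0,b]\cup\{\infty\}$. Except in the second part of Theorem
\ref{tD} and in the two volume estimates, we assume $\de_+<\al_0<\infty$.
Constants may depend on $p$, $q$, $\al(\cdot)$ and auxiliary exponents, but they
depend on an admissible sequence only through $\eta$ and $\sigma$.

For $J\subseteq I$ and a.e.\ $t\in J$ the definition of $u_I$ gives
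\begin{align}
 u_J(t)&\le(|J|/|I|)^\tau u_I(t)&&\text{if }\tau:=\al_0-1/p>0,\label{sup}\\
 u_I(t)&\le(|J|/|I|)^\tau u_J(t)&&\text{if $\al(\cdot)$ is $b$--truncated and }
 \tau:=1/p-b>0.\label{sub}
\end{align}
We treat these two situations separately. In the second one $p,q<\infty$.

\subsection{Upper bounds}

For $u>0$ put $\mathcal L_u(T):=\sup_nn^ue_n(T)$ and $v:=1/(1+u)$. Then
\begin{equation}\label{add}
 \mathcal L_u\Big(\sum_iT_i\Big)^v\le2\sum_i\mathcal L_u(T_i)^v .
\end{equation}
To see this, let $\pi_i:=\mathcal L_u(T_i)^v/\sum_j\mathcal L_u(T_j)^v$ and use
$e_n(\sum T_i)\le\sum e_{n_i}(T_i)$ with
$n_i:=1+\lfloor(n-1)\pi_i\rfloor\ge n\pi_i/2$.

For $\mathrm{id}:\ell_p^N\to\ell_q^N$ it is known \cite{S} that
$e_n(\mathrm{id})\lesssim(\ln(eN/n)/n)^\de$ if $\de\ge0$ and $n\le N$, while
$e_n(\mathrm{id})\lesssim2^{-n/N}N^{-\de}$ in all other cases. Hence
\begin{equation}\label{sch}
 \mathcal L_u(\mathrm{id}:\ell_p^N\to\ell_q^N)\lesssim N^{u-\de},\qquad u>\de_+ .
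\end{equation}
Suppose that a finite family $F\subseteq\D$ satisfies, for all $m$, $f$ and $x$,
\begin{equation}\label{fact}
 \|(\lambda_{I,m}(f))_{I\in F}\|_{\ell_p}\lesssim\|f\|_p,\qquad
 \Big\|\sum_{I\in F}|x_I|u_I\Big\|_q\lesssim\eps\|x\|_{\ell_q} .
\end{equation}
Then each operator $\sum_{I\in F}T_{I,m}$ factors through $\mathrm{id}$ with
$N=\#F$. By Proposition \ref{pexp}, \eqref{add} and \eqref{sch},
\begin{equation}\label{key}
 \mathcal L_u(T_F)\lesssim\eps\,(\#F)^{u-\de},\qquad u>\de_+ .
\end{equation}
The next two propositions extend \eqref{key} to larger families. We call
$(\rho_I)_{I\in\D}$ a \emph{decaying majorant} if $\rho_I\ge d(I)$ and if, for
some $\tau>0$, we have $\rho_J\le(|J|/|I|)^\tau\rho_I$ whenever
$J^*\subseteq I^*$.

\begin{prop}\label{pdec}
Let $\rho$ be a decaying majorant and $K>1$. Then
$S:=\{I:\eps<\rho_I\le K\eps\}$ is a union of at most $C(K,\tau)$ families, in
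each of which the intervals $\tilde I$ are disjoint. Moreover, \eqref{key} holds
for $S$, with a constant depending on $K$.
\end{prop}

\begin{proof}
Let $I,J\in S$ and $\tilde I\cap\tilde J\ne\emptyset$. If $|J|\le|I|/8$, then
$J^*\subseteq I^*$, whence $(|J|/|I|)^\tau\ge1/K$. So $I$ and $J$ have comparable
lengths, and each $\tilde I$ meets a bounded number of others. A greedy colouring
gives the families. Each of them satisfies \eqref{fact}, because
$|\lambda_{I,m}(f)|\le2\|f\ind_{\tilde I}\|_p$ and $\|u_I\|_q\le K\eps$. Now apply
\eqref{add}.
\end{proof}

\begin{prop}\label{pthin}
Let $p>1$ and let $\al(\cdot)$ be $b$--truncated with $b<1/p$. Then \eqref{key}
holds for every finite $S\subseteq\D$ on which $d(I)\le\eps$.
\end{prop}

\begin{proof}
Put $N:=\#S$ and $\tau:=1/p-b$. Let $\nu_k(I)$ be the number of $J\in S$ with
$J\subseteq I$ and $|J|=2^{-k}|I|$, and let
$\omega(I):=1+\sum_{k\ge1}k^{-2}\nu_k(I)$. Since $\sum_I\nu_k(I)\le N$, we have
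$\sum_{I\in S}\omega(I)\le3N$. Thus
\[
 S_i:=\{I\in S:2^{i-1}\le\omega(I)<2^i\},\qquad i\ge1,
\]
has at most $6N2^{-i}$ members, and $\nu_k\le2^ik^2$ on $S_i$. Choose an integer
$L=L(\tau)$ such that $2^i\sum_{k\ge Li}k^22^{-\tau k}\le1$ for all $i\ge1$. Split
$S_i$ into $Li$ families according to the residue of $\log_2|I|$ modulo $Li$. Each
of these families $F$ satisfies
\begin{equation}\label{thin}
 \sum_{J\in F,\ J\subseteq I}(|J|/|I|)^\tau\le2,\qquad I\in F .
\end{equation}

We check \eqref{fact} for $F$. As $\tau<1$, the first estimate follows from
Proposition \ref{pcar} with $c_I:=|I|\ind_F(I)$. For the second, apply \eqref{sub}
at each point $t$ with the smallest $J\in F$ containing $t$. Together with
H\"older's inequality and \eqref{thin} this gives, with all sums over $F$,
\[
 \Big\|\sum_I|x_I|u_I\Big\|_q^q
 \le\eps^q\sum_J\Big(\sum_{I\supseteq J}|x_I|\frac{|J|^\tau}{|I|^\tau}\Big)^q
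 \lesssim\eps^q\sum_J\sum_{I\supseteq J}|x_I|^q\frac{|J|^\tau}{|I|^\tau}
 \le2\eps^q\sum_I|x_I|^q .
\]
So \eqref{key} holds for each $F$. By \eqref{add},
\[
 \mathcal L_u(T_S)^v\lesssim\sum_{i\ge1}Li\,\big(\eps(N2^{-i})^{u-\de}\big)^v
 \lesssim(\eps N^{u-\de})^v .\qedhere
\]
\end{proof}

\begin{prop}\label{pup}
Let $\rho$ be a decaying majorant, or let $\rho_I=d(I)$ under the assumptions of
Proposition \ref{pthin}. If $\vp$ is admissible and the non--increasing
rearrangement of $\rho$ satisfies $\rho_n^*\le n^\de\vp(n)$ for all $n$, then
$e_n(\Ra)\lesssim\vp(n)$.
\end{prop}

\begin{proof}
The sequence $\psi(n):=n^\de\vp(n)$ decreases to zero, and
$\psi(n)\le2^{\sigma-\de}\psi(2n)$. The families
$S_j:=\{I:\psi(2^{j+1})<\rho_I\le\psi(2^j)\}$, $j\ge0$, contain all $I$ with
$T_I\ne0$, and $\#S_j<2^{j+1}$. The two preceding propositions give
$\mathcal L_u(T_{S_j})\lesssim2^{ju}\vp(2^j)$ for every $u>\de_+$.

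Fix $k$. Apply \eqref{add} to the terms $j\le k$ with $u=\sigma+1$, and to the
terms $j>k$ with some $u\in(\de_+,\eta)$. In both cases the bounds decrease
geometrically as $j$ moves away from $k$. Hence both $\sum_{j\le k}T_{S_j}$ and
$\sum_{j>k}T_{S_j}$ satisfy $e_{2^k}\lesssim\vp(2^k)$. Thus
$e_{2^{k+1}}(\Ra)\lesssim\vp(2^k)$. The case $k=0$ also gives
$e_1(\Ra)\lesssim\vp(1)$.
\end{proof}

\subsection{Lower bounds}

We begin with two volume estimates, following \cite[Proposition 7.4]{LL}.

\begin{prop}\label{pvol}
Let $T:L_p\to L_q$ be bounded. Let $(f_j)_{j\le N}$ in $L_p$ and $(g_i)_{i\le N}$
in $L_{q'}$ be two systems of normalized, disjointly supported functions. Put
$A:=(\int g_i\,Tf_j)_{i,j}$. Then
\[
 e_n(T)\ge c(p,q)\,N^{-\de}\,2^{-n/N}\,|\det A|^{1/N},\qquad n\ge1 .
\]
\end{prop}

\begin{proof}
We have $e_n(T)\ge e_n(A:\ell_p^N\to\ell_q^N)$. Let $B_p^N$ be the unit ball of
$\ell_p^N$. If $A(B_p^N)$ is covered by $2^{n-1}$ balls of radius $\eps$, then
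$|\det A|\,\mathrm{vol}(B_p^N)\le2^n\eps^N\mathrm{vol}(B_q^N)$. It remains to use
$\mathrm{vol}(B_p^N)^{1/N}\approx N^{-1/p}$.
\end{proof}

\begin{cor}\label{cvol}
Let $\al(\cdot)$ be $b$--truncated and $\Ra$ bounded. Suppose that
$d(I_j)\ge\eps$ for $j\le N$, and that the intervals $\hat I_j$ are disjoint and
lie in $[0,1]$. Then $e_N(\Ra)\ge c(p,q,b)\,N^{-\de}\eps$.
\end{cor}

\begin{proof}
Number the intervals from left to right and let $f_j$ be the normalized indicator
of $\hat I_j$. Then $\Ra f_j\ge c\,u_{I_j}$. Choose normalized $g_j$ supported in
$I_j$ with $\int g_j\Ra f_j\ge c\eps/2$. The matrix $A$ is triangular.
\end{proof}

Let $N(\eps):=\#\{I\in\D:d(I)>\eps\}$. Let $P(\eps)$ be the largest number of
these intervals for which the $\hat I$ are disjoint and lie in $[0,1]$. Corollary
\ref{cvol} controls $P$, and the next proposition passes from $P$ to $N$.

\begin{prop}\label{pcount}
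Assume the situation of \eqref{sup} or \eqref{sub}. For every $K>1$ there are
$c,C>0$ such that
\[
 N(\eps)\le2N(K\eps)+C\,(P(c\eps)+1),\qquad\eps>0 .
\]
\end{prop}

\begin{proof}
Assume \eqref{sup}. Then $d(J)\le(|J|/|I|)^\tau d(I)$ for $J\subseteq I$. So each
point lies in a bounded number of intervals with $\eps<d(I)\le K\eps$. Let $G$
consist of those among these intervals which have a left neighbour $I^-\in\D$ of
the same length with $d(I^-)\le K\eps$. Then $N(\eps)\le2N(K\eps)+\#G+C$.

Fix $I\in G$ and consider $J\in G$ with $|J|\le|I|$ and
$\hat J\cap\hat I\ne\emptyset$. Either $J$ contains the right end point of $I$, or
$J$ lies in $I$ or in $I^-$, and then $(|J|/|I|)^\tau\ge1/K$. So there are
boundedly many such $J$. Selecting intervals greedily, longest first, we get
$\#G\lesssim P(\eps)$.

Now assume \eqref{sub}. Choose $k$ with $2^{k\tau q}\ge4K^q+1$ and put
$c:=2^{-k/q}$. If $d(I)>\eps$, then the $2^k$ dyadic intervals $J\subset I$ of
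length $2^{-k}|I|$ satisfy
\[
 \sum_Jd(J)^q\ge2^{k\tau q}d(I)^q>(4K^q+1)\,\eps^q .
\]
For at most $N(K\eps)$ intervals $I$, one of these $J$ has $d(J)>K\eps$. For every
other $I$, at least four of them have $d(J)>c\eps$. Take the second and the fourth
of these from the left. The two corresponding sets $\hat J$ are disjoint and lie
in $I$.

Among the latter intervals $I$ there are $n\ge(N(\eps)-N(K\eps))/k$ for which
$\log_2|I|$ has the same residue modulo $k$. Consider their $2n$ sets $\hat J$. If
$\hat J$ comes from $I$, and $I'$ is a shorter one of the $n$ intervals, then $I'$
lies in $\hat J$ or is disjoint from it. Hence the $2n$ sets form a forest under
inclusion, in which every non--minimal set has at least two children. At least
half of the sets are therefore minimal, and the minimal sets are disjoint. Thus
$P(c\eps)\ge n$.
\end{proof}

\begin{prop}\label{plow}
Let $\al(\cdot)$ be $b$--truncated, with $\al_0>1/p$ or $b<1/p$. If $\vp$ is
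admissible and $e_n(\Ra)\le\vp(n)$ for all $n$, then
$d_n^*\lesssim n^\de\vp(n)$.
\end{prop}

\begin{proof}
Put $\psi(n):=n^\de\vp(n)$ and $K:=4^{\sigma-\de}$, so that
$K\psi(4n)\ge\psi(n)$. Take $c$ and $C$ from Proposition \ref{pcount}. By
Corollary \ref{cvol} there is a constant $B$ with $P(cB\psi(n))<n$ for all $n$. We
may assume $B\ge1/e_1(\Ra)$, so that $B\psi(1)\ge1\ge d_1^*$. The numbers
$x_j:=N(B\psi(4^j))$ then satisfy $x_0=0$ and $x_j\le2x_{j-1}+C4^j$. Hence
$x_j\le2C4^j$. This means that $d_n^*\le B\psi(4^j)$ for $n>2C4^j$, and the
assertion follows.
\end{proof}

\subsection{Two--sided bounds}

\begin{proof}[Proof of Theorem \ref{tC}]
Choose $\al_0<a<b$, with $b<1/p$ if $\al_0<1/p$. Let $\bar\al:=\al$ on
$\{\al\le b\}$ and $\bar\al:=\infty$ elsewhere. We first reduce the problem to
$\bar\al$, whose numbers we denote by $\bar d(I)$.

Let $2c>0$ be the measure of $\{\al\le a\}$. This set has density at least $c$ in
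at least $c2^k$ dyadic intervals of length $2^{-k}$, and for these
$\bar d(I)\gtrsim2^{-k(a-\de)}$. Corollary \ref{cvol}, applied to every second of
them, gives
\begin{equation}\label{triv}
 e_n(R^{\bar\al(\cdot)})\gtrsim n^{-a},\qquad n^{-\de}\bar d_n^*\gtrsim n^{-a} .
\end{equation}
On the other hand, $\Ra-R^{\bar\al(\cdot)}=\ind_{\{\al>b\}}R^{\al(\cdot)-a}R^a$.
The kernel of $\ind_{\{\al>b\}}R^{\al(\cdot)-a}$ is at most $(t-s)^{b-a-1}/K_0$,
so this operator is bounded in $L_q$. By \eqref{known},
$e_n(\Ra-R^{\bar\al(\cdot)})\lesssim n^{-a}$. Also
$0\le d(I)-\bar d(I)\le|I|^{a-\de}$. With \eqref{triv} it follows that
\[
 e_{2n}(\Ra)\lesssim e_n(R^{\bar\al(\cdot)})\le e_n(\Ra),\qquad
 d_{2n}^*\lesssim\bar d_n^*\le d_n^* .
\]
So we may assume that $\al(\cdot)$ is $b$--truncated.

We claim that for all admissible $\vp$
\begin{equation}\label{equiv}
 \sup_n\frac{e_n(\Ra)}{\vp(n)}\approx\sup_n\frac{n^{-\de}d_n^*}{\vp(n)} .
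\end{equation}
The estimate $\gtrsim$ is Proposition \ref{plow}. If $\al_0<1/p$, the estimate
$\lesssim$ is Proposition \ref{pup}. If $\al_0>1/p$, let $\rho_I$ be the maximum
of $d(I')$ over the at most six $I'\in\D$ with $|I'|=|I|$ and $I'\subseteq I^*$.
By \eqref{sup} this is a decaying majorant, and $\rho_{6n-5}^*\le d_n^*$. So
Proposition \ref{pup} applies again. This proves \eqref{equiv} and the first
assertion.

Now suppose that one of the sequences $e_n(\Ra)$ and $n^{-\de}d_n^*$ is
$\approx\vp(n)$, and call the other one $z_n$. We know that $z_n\lesssim\vp(n)$.
Fix $\eta'\in(\de_+,\eta)$ and $\sigma'>\sigma$. The sequences
$\vp_n(k):=\max\{(n/k)^{\eta'},(n/k)^{\sigma'}\}$ are admissible with exponents
independent of $n$. So \eqref{equiv} gives $\sup_kz_k/\vp_n(k)\gtrsim\vp(n)$. But
\[
 z_k/\vp_n(k)\lesssim\vp(n)\min\{(k/n)^{\sigma'-\sigma},(n/k)^{\eta-\eta'}\} .
\]
Hence there is an integer $C$ such that for each $n$ some $k\in[n/C,Cn]$ satisfies
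$z_k\gtrsim\vp(n)$. Replacing $n$ by $Cn$ and using the monotonicity of $e_k$ and
$d_k^*$, we get $z_n\gtrsim\vp(n)$.
\end{proof}

In particular, the comparison proposed in \cite{LL} holds in a weaker form.

\begin{cor}
Let $\al(\cdot)$ be as in Theorem \ref{tC}, let $\beta(\cdot)\ge\al(\cdot)$, and
let $\vp$ be admissible. Then $e_n(\Ra)\lesssim\vp(n)$ implies
$e_n(\Rb)\lesssim\vp(n)$.
\end{cor}

\begin{proof}
If $\essinf\beta=\al_0$, use Theorem \ref{tC} and the monotonicity of $d(I)$ in
the order. Otherwise take $\al_0<a<\essinf\beta$. As in the preceding proof,
$e_n(\Rb)\lesssim n^{-a}\lesssim e_n(\Ra)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tD}]
Put
\[
 Z(\eps):=\sum_{I\in\D}\frac{|\{t\in I:|I|^{\al(t)-\de}>\eps\}|}{|I|} .
\]
Summing a geometric series for each $t$, we get $Z(\eps)\le2W(\eps)$ for all
$\eps>0$, and $Z(\eps)\ge W(\eps)/2$ for $\eps<1$. If $\al-\de\le B$, then
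\begin{equation}\label{doub}
 W(K\eps)\le K^{-1/B}W(\eps)\quad(K\ge1),\qquad\text{hence}\qquad
 \eps_k\le(n/k)^B\eps_n\quad(k\le n).
\end{equation}

(1) Let $\tau:=\al_0-\de$. We also have $W(K\eps)\ge K^{-1/\tau}W(\eps)$, so
$n^\tau\eps_n$ is non--increasing. Thus $n^{-\de}\eps_n$ is admissible. The
numbers
\[
 \rho_I:=\esssup_{t\in I^*\cap[0,1]}|I|^{\al(t)-\de}
\]
form a decaying majorant. Call $I\in\D$ of length $2^{-k}$ \emph{good} if
$0\notin I$ and the oscillation of $\al(\cdot)$ on $I^*\cap[0,1]$ is at most
$A/k$. If $A$ is large, then under either assumption only $O(k+1)$ intervals of
length $2^{-k}$ are not good. Since $\rho_I\le|I|^\tau$, only
$O(\ln^2(1/\eps))$ intervals with $\rho_I>\eps$ are not good. This number is
$o(W(\eps))$, because $W(\eps)\ge\eps^{-1/B}$.

On a good interval we have $|I|^{\al(t)-\de}\approx\rho_I\approx d(I)$. Comparison
with $Z$ therefore shows that $\#\{I:\rho_I>\eps\}\approx W(\eps)$ for small
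$\eps$. So $\rho_n^*\lesssim\eps_n$, and Proposition \ref{pup} gives the upper
bound.

By \eqref{doub} we can fix $K$ so large that, for small $\eps$, at least
$cW(\eps)$ good intervals satisfy $\eps<\rho_I\le K\eps$. By Proposition
\ref{pdec}, a fixed proportion of them have disjoint $\hat I$. Corollary
\ref{cvol} with $\eps=\eps_n$ gives
$e_{\lceil c'n\rceil}(\Ra)\gtrsim n^{-\de}\eps_n$, and \eqref{doub} yields the
lower bound.

(2) Here $\de=0$, $B=b$, and all constants depend only on $p$ and $b$.

\emph{Upper bound.} Let $W(\eps)\le n$ and put $\xi_m:=\eps(3/2)^{m/2}$. In the
expansion $\Ra=\sum_{I,m}(2/3)^mT_{I,m}$ multiply each term by the indicator of
$\{t\in I:|I|^{\al(t)}>\xi_m\}$, and call the resulting operator $Q$. By
\eqref{sumw},
\[
 |(\Ra-Q)f|\lesssim\sum_m(2/3)^m\xi_m\,Mf\lesssim\eps\,Mf .
\]
If $0\in I$, then $T_{I,m}=0$. If $0\notin I$ and the indicator does not vanish,
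then by monotonicity $|I|^{\al(t)}>\xi_m$ on the whole left neighbour of $I$.
Hence $\operatorname{rank}Q\le\sum_mZ(\xi_m)\lesssim n$, by \eqref{doub}. Since
$\|\Ra\|\lesssim1=\eps_1$, the approximation numbers satisfy
$a_n(\Ra)\lesssim\eps_n$ for all $n$. Carl's inequality
$n^be_n\lesssim\max_{k\le n}k^ba_k$, see \cite[Theorem 3.1.1]{CS}, and
\eqref{doub} now give $e_n(\Ra)\lesssim\eps_n$.

\emph{Lower bound.} Let $0<\eps<\eps_n$ and $L:=\log_2(2/\eps)>1$. For $j\ge1$ put
\[
 \al_j:=\al(2^{-j}),\qquad x_j:=2^{-j}\eps^{-1/\al_j},\qquad
 y_j:=2^{-j+L/\al_j}\ge x_j .
\]
By monotonicity, $\sum_jx_j\ge W(\eps)>n$. The interval $[2^{-j-1},2^{-j})$
contains $\lfloor y_j/4\rfloor$ disjoint intervals $\hat I$ with
$|I|=2^{-L/\al_j}$, and for these $d(I)\ge\eps/2$. If $y_j\ge4$, their number is
at least $x_j/8$. If $y_j<4$, then $1/\al_j<(j+2)/L$ and hence
$x_j\le4\cdot2^{-j/L}$. The sum of the latter $x_j$ is at most $6L$.

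So for $n\ge12L$ we have more than $n/16$ intervals, and Corollary \ref{cvol}
gives $e_{\lceil n/16\rceil}(\Ra)\gtrsim\eps$. For $n<12L$ the same estimate holds,
because $\eps<2^{1-n/12}\lesssim n^{-b}\lesssim e_n(\Ra)$. Here the last step is
Corollary \ref{cvol} for intervals of length $1/(2n)$. Thus
$e_n(\Ra)\gtrsim\eps_{16n}\gtrsim\eps_n$.
\end{proof}

\section{Examples}\label{s6}

\noindent\textbf{Example 1.} Let $p=q$ and
$\al(t)=\al_0+\lambda\max\{1,|\ln t|\}^{-\gamma}$ with $\al_0,\lambda,\gamma>0$.
The two bounds in \cite[Example 2]{LL} have different constants in the exponent.
Put $y:=\ln(1/\eps)$. The substitution $t=e^{-x}$ gives
\[
 W(\eps)\approx e^{y/\al_0}\int_1^\infty
 \exp\Big\{-x-\frac{\lambda y}{\al_0(\al_0x^\gamma+\lambda)}\Big\}\d x .
\]
With $x_*:=(\gamma\lambda y/\al_0^2)^{1/(1+\gamma)}$, Laplace's method yields
\[
 \ln W(\eps)=y/\al_0-(1+1/\gamma)x_*+\tfrac12\ln x_*+O(1+x_*^{1-\gamma}).
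\]
Let $C_*:=(1+\gamma)(\al_0/\gamma)^{\gamma/(1+\gamma)}$. By Theorem \ref{tD},
\[
 e_n(\Ra)=n^{-\al_0}\exp\{-(C_*+o(1))(\lambda\ln n)^{1/(1+\gamma)}\},
\]
so the constant in the lower bound of \cite{LL} is the correct one. For
$\gamma\ge1$ the error term is bounded, and we get the exact order
\[
 e_n(\Ra)\approx n^{-\al_0}(\ln n)^{\al_0/(2+2\gamma)}
 \exp\{-C_*(\lambda\ln n)^{1/(1+\gamma)}\}.
\]

\medskip\noindent\textbf{Example 2.} Let $p=q>1$ and
$\al(t)=\max\{1,|\ln t|\}^{-\gamma}$ with $0<\gamma<1$. In \cite[Example 4]{LL} it
is shown that $e_n(\Ra)\lesssim\exp\{-(\ln n)^{1-\gamma}\}$. With $y$ as before,
\[
 \ln W(\eps)\sim\max_{x>0}(yx^\gamma-x)
 =\frac{1-\gamma}\gamma(\gamma y)^{1/(1-\gamma)} .
\]
So the second part of Theorem \ref{tD} gives a strictly faster decay:
\[
 \ln e_n(\Ra)\sim-\frac{(\ln n)^{1-\gamma}}{\gamma^\gamma(1-\gamma)^{1-\gamma}} .
\]

\medskip\noindent\textbf{Example 3.} This example proves Theorem \ref{tE}. On a
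very short interval, an integral of constant order larger than one is almost a
constant function, so the interval contributes only one dimension. If the order
takes $K$ slightly larger values there, the interval contributes $K$ dimensions.

\begin{proof}[Proof of Theorem \ref{tE}]
Put $\zeta_j:=(8p')^{-j}$ for $j\ge0$, and $r_1:=1/2$. For $j=1,2,\ldots$ we shall
choose a large integer $m_j$, and then $r_{j+1}\le r_j/2$ so small that
$(2r_{j+1})^{1/p'}\le m_j^{-2}$. We describe step $j$ and omit the index $j$ where
possible. Constants may depend on $j$ and $r_j$, but not on $m=m_j$ or on later
choices. Let
\[
 \theta:=m^{-4p'\zeta},\qquad h:=\frac r{2m},\qquad n:=m\lceil2\log_2m\rceil .
\]
Divide $[r,2r)$ into $m$ cells $[x_i-h,x_i+h)$ and put
$E=E_j:=\bigcup_i[x_i,x_i+\theta h)$. Fix an integer $K\ge6/\zeta$ and distinct
numbers $b_1,\ldots,b_K\in[1+\zeta,1+2\zeta]$, all independent of $m$. On $E$ let
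$\al:=1+\zeta$. Cut each $[x_i,x_i+\theta h)$ into $K$ equal parts and let
$\beta:=b_k$ on the $k$--th part. Outside $\bigcup_jE_j$ let $\al=\beta:=2$.

\emph{Upper bound for $\al(\cdot)$.} We have
$\|\ind_{[0,2r_{j+1})}\Ra\|\le m^{-2}/K_0$. Outside $E\cup[0,2r_{j+1})$ the order
takes only the values $1+\zeta_i$ with $0\le i<j$. By \eqref{known}, this part of
the operator satisfies $e_n\lesssim m^{-1-\zeta_{j-1}}$. The remaining part is
\[
 \ind_ER^{1+\zeta}=(\ind_ER^1\ind_E+\ind_ER^1\ind_{E^c})\,R^\zeta,
\]
where $R^\zeta$ is bounded in $L_p$. Gluing the intervals of $E$ together
identifies $\ind_ER^1\ind_E$ with the operator $R^1$ on $[0,|E|]$. By scaling and
\eqref{known},
\[
 e_n(\ind_ER^1\ind_E)\lesssim|E|^{1-\de}/n\le\theta^{1/q+1/p'}/m
 =\theta^{1/q}m^{-1-4\zeta} .
\]
The operator $\ind_ER^1\ind_{E^c}$ has norm at most $1$ and rank at most $m$, so
it satisfies $e_n\lesssim2^{-n/m}\le m^{-2}$. Since
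$4p'\zeta/q+4\zeta\le\zeta_{j-1}\le1$, we obtain
\begin{equation}\label{ea}
 e_{3n}(\Ra)\lesssim\theta^{1/q}m^{-1-4\zeta} .
\end{equation}

\emph{Lower bound for $\beta(\cdot)$.} The functions $x^{b_k-1}$ are linearly
independent, so there are points $z_1,\ldots,z_K\in(0,1)$ with
$\det(z_\nu^{b_k-1})\ne0$. Let $F_\nu$ be the $L_p$--normalized indicators of small
disjoint neighbourhoods of these points. Then the matrix with entries
$A^0_{k\nu}:=\Gamma(b_k)^{-1}\int_0^1x^{b_k-1}F_\nu(x)\d x$ is invertible.

Put $f_{i,\nu}(s):=h^{-1/p}F_\nu((x_i-s)/h)$, and let $g_{i,k}$ be the
$L_{q'}$--normalized indicator of the $k$--th part of $[x_i,x_i+\theta h)$. The
matrix of $\Rb$ with respect to these systems is block triangular. Its $m$
diagonal blocks coincide and have the entries
\[
 (\theta h/K)^{1/q}\,h^{b_k-1/p}\,(A^0_{k\nu}+o(1)),\qquad m\to\infty,
\]
because $\theta\to0$. Moreover, $2^{-3n/(Km)}\gtrsim m^{-\zeta}$. For large $m$,
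Proposition \ref{pvol} with $N=Km$ gives
\begin{equation}\label{eb}
 e_{3n}(\Rb)\gtrsim m^{-\de-\zeta}(\theta h)^{1/q}h^{1+2\zeta-1/p}
 \approx\theta^{1/q}m^{-1-3\zeta} .
\end{equation}
By \eqref{ea} and \eqref{eb}, $e_{3n}(\Rb)/e_{3n}(\Ra)\gtrsim m^\zeta$. Choose
$m_j$ so large that this ratio exceeds $j$.
\end{proof}

\noindent\textbf{Example 4.} We show that Theorem \ref{tC} fails for $p=q=2$ and
$\al_0=1/2$. For $j\ge3$ we choose successively a small $r=r_j\le1/2$ and a large
$m=m_j$, both powers of two. Divide $[r,2r)$ into $m$ cells of length $h:=r/m$. Let
$E_j$ consist of the last subinterval of length $\ell:=2^{-j}h$ of every cell. Put
$\al:=1/2+1/j$ on $E_j$ and $\al:=2$ outside these sets. Let
$D:=\ell^{1/2}h^{1/j}$. In this example the constants are absolute.

On a cell $[x-h,x)$ take $f(s):=j^{-1/2}(x-s)^{-1/2}\ind_{\{2\ell<x-s<h\}}$. Then
$\|f\|_2\approx1$. Since $\ell^{1/j}=h^{1/j}/2$, we have
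$\Ra f\gtrsim j^{1/2}h^{1/j}$ on $[x-\ell,x)$. Proposition \ref{pvol} gives
$e_m(\Ra)\gtrsim j^{1/2}D$. On the other hand, we can arrange that
\begin{equation}\label{dj}
 d_k^*\lesssim\vp_j(k):=j^{1/4}D\max\{(m/k)^{1/4},(m/k)^2\},\qquad k\ge1 .
\end{equation}
It suffices to check this separately for the contributions of three sets to
$d(I)$.
\begin{itemize}
\item Within $[r,2r)$, the set $E_j$ contributes at most $2^iD$ to $2^{-i}m$
 intervals of length $2^ih$, at most $D$ to $(j+1)m$ intervals with
 $\ell\le|I|\le h$, and at most $2^{-i/2}D$ to $2^im$ intervals of length
 $2^{-i}\ell$. It also contributes at most $1$ to the $\log_2(1/r)$ ancestors of
 $[r,2r)$. These are harmless because $Dm^2\to\infty$ as $m\to\infty$.
\item Outside $E_j\cup[0,2r_{j+1})$ we have $\al\ge1/2+1/(j-1)$. The rearranged
 contribution is $\lesssim k^{-1/2-1/(j-1)}$, which is at most $\vp_j(k)$ if $m$
 is large.
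\item The set $[0,2r_{j+1})$ contributes at most $(2r_{j+1}|I|)^{1/4}$. The
 rearrangement is at most $\vp_j(k)$ if $r_{j+1}$ is small.
\end{itemize}
By \eqref{dj}, the sequence $\vp:=\inf_j\vp_j$ satisfies $0<d_k^*\lesssim\vp(k)$.
It is admissible with exponents $1/4$ and $2$. But
$e_{m_j}(\Ra)/\vp(m_j)\gtrsim j^{1/4}\to\infty$.

\bigskip\noindent\textbf{Final remarks:} The following problems are not solved
here.
\begin{enumerate}
\item By Theorem \ref{tA}, the equality $c_p=p'$ holds for $p\le2+\sqrt3$ and
 fails for large $p$. We do not know the exact range in which it holds, nor the
 value of $c_p$ beyond that range.
\item For merely measurable orders, Theorem \ref{tC} leaves out the values
 $\al_0=1/p$ and $\al_0=\de_+$, as well as the case $p=1$, $\al_0<1$. Example 4
 shows that for $\al_0=1/p$ the sequence $d_n^*$ has to be replaced by another
 quantity.
\end{enumerate}

\end{document}
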